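\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\vect}[1]{\overline{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\loopof}[2]{\textbf{while}\;\; #1 \;\;\textbf{do}\;\; #2}

\title{Termination of Triangular Integer Loops\\ is Decidable Without Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Frohn and Giesl showed that one can decide termination of affine integer loops
  whose update matrix is triangular. We give a one-page proof of their theorem that
  needs no closed forms. It shows that such a loop is non-terminating iff one
  explicit system of linear inequalities has an integer solution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{affine integer loop} is a program
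\begin{equation}
  \label{eq:loop}
  \loopof{\alpha_1(\vect{x}) > 0 \land \ldots \land \alpha_m(\vect{x}) > 0}
         {\vect{x} \leftarrow A\,\vect{x} + \vect{a}}
\end{equation}
whose variables $\vect{x}$ range over $\ZZ^d$. Its \emph{guard} is given by affine
functions $\alpha_1,\ldots,\alpha_m$ with rational coefficients, and its
\emph{update} is $f(\vect{x}) = A\,\vect{x} + \vect{a}$ with
$A \in \ZZ^{d \times d}$ and $\vect{a} \in \ZZ^d$. The loop is \emph{triangular} if
$A$ is an upper or lower triangular matrix.

\begin{definition}[Termination]
  A vector $\vect{c} \in \ZZ^d$ is a \emph{witness for non-termination} of
  \eqref{eq:loop} if $\alpha_i(f^n(\vect{c})) > 0$ for all $1 \leq i \leq m$ and all
  $n \in \NN = \{0,1,\ldots\}$. The loop \emph{terminates} if it has no such witness.
\end{definition}

\begin{example}
  \label{ex:running}
  To ease comparison, we use the running example of \cite{FG19}. It is triangular
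  with the diagonal $0, 1, -2, 0$:
  \[
    \loopof{y + z > 0}{(w,\, x,\, y,\, z) \leftarrow (2,\; x+1,\; -w-2y,\; x)}
  \]
\end{example}

Tiwari \cite{Tiwari04} decided termination of affine loops over the reals and
conjectured that the integer case is decidable as well. After progress on homogeneous
loops \cite{Braverman06} and on diagonalizable updates \cite{OPW15}, Frohn and Giesl
\cite{FG19} settled the triangular case. Hosseini, Ouaknine, and Worrell \cite{HOW19}
proved the whole conjecture, using tools from Diophantine approximation and the
geometry of numbers. The triangular case was later extended to polynomial loops
\cite{HFG}. The shortest earlier route to it that we know is the dominant term
analysis of Zhu and Kincaid \cite[Sect.~4]{ZK21}, which adapts Tiwari's method to
integer matrices with integer eigenvalues.

The proofs in \cite{FG19,HFG,HOW19,ZK21} all start from a \emph{closed form} for
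$f^n(\vect{x})$, i.e., a sum of terms $n^e \cdot \lambda^n$ whose coefficients depend
on $\vect{x}$. It is obtained by symbolic summation or from a spectral decomposition
of the update. These terms are then ordered by their growth, and one distinguishes
cases according to the fastest term whose coefficient does not vanish.

In this paper, we prove the theorem of \cite{FG19} without any of these steps. We
strengthen the guard by finitely many linear inequalities, each obtained from the
previous one by a substitution and a subtraction. The strengthened guard is invariant
under $f^2$, and every infinite run reaches it. So it only remains to ask whether it
has an integer solution. We use just two known results: the Cayley--Hamilton Theorem
(every square matrix is a root of its characteristic polynomial), and the fact that
it is decidable whether a finite system of linear inequalities with integer
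coefficients has an integer solution \cite{Papadimitriou81}.

Several ingredients have precedents. Passing from $f$ to $f^2$ is the \emph{chaining}
of \cite{FG19}, and discarding a prefix of the run is the idea behind \emph{eventual
non-termination} \cite{Braverman06,OPW15}. The strengthened guard is a
\emph{recurrent set} \cite{GHMRX08} for the chained loop. Ben-Amram, Dom\'enech, and
Genaim \cite{BDG19} search for such sets by repeatedly demanding that non-negative
functions do not decrease, but their procedure may diverge. Karimov, Ouaknine, and
Worrell \cite[Thm.~11]{KOW26} detect sub-exponential runs over the reals by one linear
system on iterated differences. We weight the differences by eigenvalues, which yields
the matrix products known from Putzer's method \cite{Putzer66}. Closest in spirit are
the geometric non-termination arguments of Leike and Heizmann \cite{LH18}. They also
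rest on a non-negative bidiagonal recurrence with sorted eigenvalues, but they concern
real variables, and their completeness proof uses the Jordan normal form. Our
contribution is the observation that, when such a recurrence is applied to the
\emph{guard}, completeness has a direct proof that is valid over $\ZZ$.

The proof has three parts. Sect.~\ref{sec:recurrences} defines the additional
inequalities and shows that finitely many suffice. Sect.~\ref{sec:signs} proves a
lemma on the signs of sequences, which is the core of the argument.
Sect.~\ref{sec:deciding} derives the decision procedure.

\section{From Triangular Loops to Non-Negative Recurrences}
\label{sec:recurrences}

Fix a triangular loop \eqref{eq:loop}. After multiplying each $\alpha_i$ by a positive
integer, we may assume that its coefficients are integers. Then $\alpha_i > 0$ and
$\alpha_i - 1 \geq 0$ are equivalent on $\ZZ^d$. To get rid of negative diagonal
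entries, we execute two iterations at once. So let
\[
  F = f^2 \qquad \text{and} \qquad
  G = \{\alpha_i - 1,\;\; (\alpha_i \circ f) - 1 \;\mid\; 1 \leq i \leq m\}.
\]
Separating even from odd iterations shows that $\vect{c} \in \ZZ^d$ is a witness for
non-termination iff
\begin{equation}
  \label{eq:witness}
  g(F^n(\vect{c})) \geq 0 \qquad \text{for all } g \in G \text{ and } n \in \NN.
\end{equation}

\begin{definition}[Weighted Differences]
  \label{def:differences}
  Let $\lambda_0 \leq \ldots \leq \lambda_d$ be the non-negative integers
  $1, (A_{1,1})^2, \ldots, (A_{d,d})^2$, sorted and with repetitions. For $g \in G$,
  the affine functions $g_0, \ldots, g_{d+1}$ are defined by $g_0 = g$ and
  \begin{equation}
    \label{eq:differences}
    g_{j+1} = g_j \circ F - \lambda_j \cdot g_j \qquad \text{for } 0 \leq j \leq d.
  \end{equation}
\end{definition}

\begin{example}
  \label{ex:differences}
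  In Ex.~\ref{ex:running}, we have $F(w,x,y,z) = (2,\, x+2,\, 2w+4y-2,\, x+1)$. The
  set $G$ consists of $g = y + z - 1$ and $h = g \circ f$, and
  Def.~\ref{def:differences} yields:
  \[
    \begin{array}{c@{\quad}|@{\quad}c@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
      j & \lambda_j & g_j & h_j \\ \hline
      0 & 0 & y + z - 1        & -w + x - 2y - 1     \\
      1 & 0 & 2w + x + 4y - 2  & -4w + x - 8y + 3    \\
      2 & 1 & 8w + x + 16y - 4 & -16w + x - 32y + 13 \\
      3 & 1 & 24w + 48y - 14   & -48w - 96y + 34     \\
      4 & 4 & 72w + 144y - 48  & -144w - 288y + 96   \\
      5 &   & 0                & 0
    \end{array}
  \]
\end{example}

The last row is zero for every triangular loop.

\begin{lemma}[The Last Difference Vanishes]
  \label{lem:vanish}
  We have $g_{d+1} = 0$ for all $g \in G$.
\end{lemma}
\begin{proof}
  Identify the affine function $\vect{b}^T \vect{x} + b$ with the row vector
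  $[\,\vect{b}^T \; b\,]$. Then composing it with $F$ means multiplying it from the
  right by
  \[
    M = \begin{bmatrix} A^2 & \;\; A\,\vect{a} + \vect{a} \\ 0 & 1 \end{bmatrix}.
  \]
  Thus, $g_{d+1} = g \, (M - \lambda_0 I) \cdots (M - \lambda_d I)$. Since $A^2$ is
  triangular with the diagonal entries $(A_{i,i})^2$, the characteristic polynomial
  of $M$ is $(t - \lambda_0) \cdots (t - \lambda_d)$. So the product is zero by the
  Cayley--Hamilton Theorem. \qed
\end{proof}

\section{Propagating Signs}
\label{sec:signs}

Along an infinite run, $g_0$ is non-negative. The next lemma will imply that all $g_j$
become non-negative, too. Here, \emph{eventually} means ``for all sufficiently large
$n$''.

\begin{lemma}[Propagation of Non-Negativity]
  \label{lem:signs}
  Let $0 \leq \lambda_0 \leq \ldots \leq \lambda_d$ and let
  $u_0, \ldots, u_{d+1} : \NN \to \RR$ satisfy $u_{d+1} = 0$ and
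  \begin{equation}
    \label{eq:recurrence}
    u_j(n+1) = \lambda_j \cdot u_j(n) + u_{j+1}(n)
    \qquad \text{for all } 0 \leq j \leq d \text{ and } n \in \NN.
  \end{equation}
  If $u_0$ is eventually non-negative, then so is every $u_j$.
\end{lemma}
\begin{proof}
  Let $k \leq d$ be maximal such that $u_k$ is not eventually zero (if there is no
  such $k$, we are done), and let $\lambda = \lambda_k$. Eventually,
  $u_k(n+1) = \lambda \cdot u_k(n)$. Hence $\lambda > 0$, and there is a
  $\gamma \neq 0$ such that eventually $u_k(n) = \gamma \cdot \lambda^{n+k}$. For
  $j \leq k$, let $v_j(n) = u_j(n) / (\gamma \cdot \lambda^{n+j})$. For $j < k$,
  dividing \eqref{eq:recurrence} by $\gamma \cdot \lambda^{n+j+1}$ and using
  $0 \leq \lambda_j / \lambda \leq 1$ gives
  \begin{equation}
    \label{eq:min}
    v_j(n+1) \;=\; \tfrac{\lambda_j}{\lambda} \cdot v_j(n) + v_{j+1}(n)
             \;\geq\; \min\{v_j(n), 0\} + v_{j+1}(n).
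  \end{equation}

  We show by induction on $j = k, \ldots, 0$ that eventually $v_j(n) \geq 1$. This is
  clear for $j = k$. Now assume $v_{j+1}(n) \geq 1$ for all $n \geq n_0$. By
  \eqref{eq:min}, from $n_0$ on, $v_j$ grows by at least $1$ per step as long as it is
  negative. So it becomes non-negative, and by \eqref{eq:min} all its later values are
  at least $1$.

  Therefore, $u_0, \ldots, u_k$ eventually have the sign of $\gamma$, which must be
  positive by the assumption on $u_0$. The remaining $u_j$ are eventually zero. \qed
\end{proof}

Note that the order of the weights matters: for $u_0(n) = 2^n + 1$, $\lambda_0 = 2$,
and $\lambda_1 = 1$, the recurrence \eqref{eq:recurrence} holds with $u_1 = -1$ and
$u_2 = 0$.

\section{Deciding Non-Termination of Triangular Loops}
\label{sec:deciding}

The strengthened guard requires all weighted differences to be non-negative:
\[
  P = \{\vect{c} \in \ZZ^d \;\mid\;
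        g_j(\vect{c}) \geq 0 \text{ for all } g \in G \text{ and } 0 \leq j \leq d\}.
\]

\begin{theorem}[Deciding Termination]
  \label{thm:main}
  The triangular loop \eqref{eq:loop} terminates iff $P$ is empty. Hence, termination
  of triangular loops is decidable.
\end{theorem}
\begin{proof}
  Let $\vect{c} \in P$. By \eqref{eq:differences} and Lemma~\ref{lem:vanish}, we have
  \[
    g_j(F(\vect{c})) = \lambda_j \cdot g_j(\vect{c}) + g_{j+1}(\vect{c}) \geq 0
    \qquad \text{for all } g \in G \text{ and } 0 \leq j \leq d,
  \]
  i.e., $F(\vect{c}) \in P$. Thus, $F^n(\vect{c}) \in P$ for all $n$. As $g_0 = g$,
  this implies \eqref{eq:witness}, so $\vect{c}$ is a witness for non-termination.

  Conversely, let $\vect{c}$ be a witness for non-termination. For each $g \in G$, the
  sequences $u_j(n) = g_j(F^n(\vect{c}))$ satisfy \eqref{eq:recurrence} by
  \eqref{eq:differences}, $u_{d+1} = 0$ by Lemma~\ref{lem:vanish}, and $u_0 \geq 0$ by
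  \eqref{eq:witness}. By Lemma~\ref{lem:signs}, all of them are eventually
  non-negative. Since there are only finitely many $g$ and $j$, we get
  $F^n(\vect{c}) \in P$ for all large $n$.

  Finally, $P$ is defined by at most $2m(d+1)$ linear inequalities whose integer
  coefficients can be computed by \eqref{eq:differences}. So its emptiness is
  decidable \cite{Papadimitriou81}. \qed
\end{proof}

This completes the proof. The resulting algorithm is as follows.

\begin{center}
  \fbox{\begin{minipage}{0.92\textwidth}
    \textbf{Input:} a triangular loop \eqref{eq:loop}
    \begin{itemize}
      \item[$\bullet$] compute $F$ and $G$, and sort
        $1, (A_{1,1})^2, \ldots, (A_{d,d})^2$ to obtain $\lambda_0, \ldots, \lambda_d$
      \item[$\bullet$] for each $g \in G$, compute $g_0, \ldots, g_d$ by
        \eqref{eq:differences}
      \item[$\bullet$] answer ``terminating'' iff
        $\bigwedge_{g \in G} \bigwedge_{j=0}^{d} g_j(\vect{x}) \geq 0$ has no
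        solution in $\ZZ^d$
    \end{itemize}
  \end{minipage}}
\end{center}

\begin{example}
  In Ex.~\ref{ex:differences}, we have $g_4 = 24 \cdot (3w + 6y - 2)$ and
  $h_4 = -2 \cdot g_4$. So every element of $P$ satisfies $3w + 6y = 2$, which is
  impossible for integers. Thus, the loop of Ex.~\ref{ex:running} terminates.
\end{example}

The formula constructed in \cite{FG19} describes inputs that satisfy the guard from
some unknown iteration on. In contrast, every element of $P$ is itself a witness for
non-termination.

\begin{example}
  For $\loopof{x > 0}{(x,y) \leftarrow (x+y,\, 1)}$, the formula of \cite{FG19} holds
  for all inputs. Here, the weights are $0, 1, 1$. The weighted differences are
  $x-1$, $x+y$, $2$ and $x+y-1$, $x+y+1$, $2$. So $P$ is given by
  $x \geq 1 \land x + y \geq 1$.
\end{example}

In general, $P$ does not contain all witnesses, but the proof of Thm.~\ref{thm:main}
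shows that every infinite run enters $P$. Hence, termination on a \emph{given} input
can be decided by running the loop until it stops or reaches $P$. Decidability of this
problem and computability of witnesses were shown via closed forms in \cite{HFG20}.

\section{Conclusion}

We reproved the theorem of Frohn and Giesl \cite{FG19} by reducing termination of a
triangular loop to a single integer linear program. The Cayley--Hamilton Theorem and
one induction on signs replace the computation of closed forms, the comparison of
growth rates, and the disjunction over leading coefficients. Triangularity only serves
to identify the eigenvalues of $A$. So with the eigenvalues in place of the diagonal
entries, the same proof covers every integer matrix whose eigenvalues are integers.
Closed forms remain useful beyond this theorem, e.g., for guards with disjunctions
\cite{HFG,ZK21} and for arbitrary update matrices \cite{HOW19}, which we have not
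treated.

\end{document}
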